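\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\At}{\mathbb{A}}
\newcommand{\Res}{\mathbb{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\seq}{\triangleright}
\newcommand{\mto}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\bang}{{!}}
\newcommand{\der}[1]{\vdash_{#1}}
\newcommand{\supp}[2]{\Vdash_{#1}^{#2}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Proof-theoretic Semantics for Linear Logic over Multiplicative Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Logic over Multiplicative Bases}
\institute{}
\maketitle

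\begin{abstract}
Gheorghiu, Gu, and Pym gave a base-extension semantics (B-eS) for intuitionistic multiplicative linear logic. The known completeness proofs for larger fragments of linear logic all enlarge their notion of atomic rule. We determine how far the original rules reach. They give a sound and complete semantics for the multiplicative-additive fragment (IMALL), even though no base faithfully simulates the additive rules. They give none for full intuitionistic linear logic (ILL), whatever clause is chosen for the exponential. An axiomatic extension of IMALL is strongly complete over them if and only if it proves one of an explicit sequence of formulas. Once bases may also contain rules of proof, every axiomatic extension of IMALL or ILL is strongly complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

A model-theoretic semantics explains consequence as the preservation of truth. A proof-theoretic semantics explains it through inference. In \emph{base-extension semantics} (B-eS), one starts from a \emph{base}, which is a set of inference rules for atomic propositions, and extends derivability in the base to a relation of \emph{support} for all formulas. A sequent is valid when every base supports it.

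The resulting logic is sensitive to the rules that a base may contain. Rules that discharge no hypotheses lead to classical logic~\cite{San09}. Rules that discharge atomic hypotheses lead, with suitable clauses, to Sandqvist's semantics for intuitionistic logic~\cite{San15}. It is therefore a basic question which logics a given notion of rule can sustain.

We study this question for the rules used by Gheorghiu, Gu, and Pym~\cite{GGP} in their B-eS for intuitionistic multiplicative linear logic (IMLL). An atomic rule $(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p$ is applied as follows:
\[
\frac{S_1,P_1\der\B p_1\qquad\cdots\qquad S_n,P_n\der\B p_n}{S_1,\dots,S_n\der\B p}
\]
Each premiss brings its own multiset $S_i$ of resources, and the rule has no control over it. We call bases of such rules \emph{multiplicative}. Support is defined from them by the clauses of Figure~\ref{fig:imll}, and the main theorem of~\cite{GGP} is that IMLL is sound and complete for this semantics.

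\begin{figure}[t]
\hrule\vspace{1mm}
\[
\begin{array}{r@{\quad}l@{\quad}c@{\quad}l}
\text{(At)} & \supp\B P p & \text{iff} & P\der\B p\\[1mm]
(\otimes) & \supp\B P \phi\otimes\psi & \text{iff} & \text{for any }\X\supseteq\B,\ U,\ p,\text{ if }\phi,\psi\supp\X U p,\text{ then }\supp\X{P,U}p\\[1mm]
(\I) & \supp\B P \I & \text{iff} & \text{for any }\X\supseteq\B,\ U,\ p,\text{ if }\supp\X U p,\text{ then }\supp\X{P,U}p\\[1mm]
(\mto) & \supp\B P \phi\mto\psi & \text{iff} & \phi\supp\B P\psi\\[1mm]
(\,,\,) & \supp\B P \Gamma,\Delta & \text{iff} & P=U,V\text{ for some }U,V\text{ with }\supp\B U\Gamma\text{ and }\supp\B V\Delta\\[1mm]
\text{(Inf)} & \Gamma\supp\B P\phi & \text{iff} & \text{for any }\X\supseteq\B\text{ and }U,\text{ if }\supp\X U\Gamma,\text{ then }\supp\X{P,U}\phi
\end{array}
\]
\hrule
\caption{Support for IMLL~\cite{GGP} ($\Gamma$ and $\Delta$ non-empty)}\label{fig:imll}
\end{figure}

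That paper ends by raising three matters. It suggests that the additive connectives can be added by routine means, it leaves the exponential open, and it asks under what conditions a logic has a B-eS. The first is less routine than it appears. The rule
\[
\frac{\Gamma\seq\phi\qquad\Gamma\seq\psi}{\Gamma\seq\phi\with\psi}
\]
requires two derivations from the \emph{same} resources, and a multiplicative rule cannot require that. Sandqvist's method of proving completeness, which simulates the proof system in a base, provably fails here (Example~\ref{ex:noflat}).

Later work has accordingly changed the rules. Buzoku~\cite{Buz} obtains a B-eS for intuitionistic linear logic (ILL) by adding additive and modal boxes to them, and expects that some such change is unavoidable. Barroso-Nascimento, Piotrovskaya, and Pimentel~\cite{BPP} treat classical multiplicative-additive linear logic using rules with explicit, fixed contexts. Piotrovskaya~\cite{Pio} adds the classical exponentials and relates the semantics to phase models. Barroso-Nascimento, Chakrabarty, and Pimentel~\cite{BCP} use fixed contexts for a modular treatment that includes intuitionistic multiplicative-additive linear logic (IMALL), and they give completeness arguments that adapt to intermediate logics. In each of these treatments of the linear additives, a base can express that two premisses share a context.

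We keep the multiplicative bases and prove the following.
\begin{itemize}
\item[--] IMALL is sound and complete over them (Theorems~\ref{thm:sound} and~\ref{thm:complete}). Thus the conclusion anticipated in~\cite{GGP} is correct, and context sharing is not needed.
\item[--] No clause for the exponential makes ILL sound and complete over them (Theorem~\ref{thm:nogo}). This proves Buzoku's expectation.
\item[--] An axiomatic extension of IMALL is strongly complete over them iff, for some $n$, it proves
\[
\kappa_n\ :=\ \bigoplus_{k=0}^{n}\ \bigl(p^k\mto(p\with\I)\bigr)\with\I ,
\]
where $p^k$ is the $k$-fold tensor power of $p$. We also characterize completeness for finite theories (Theorem~\ref{thm:logics}).
\end{itemize}
Neither discharge nor infinite bases can be given up, even for IMLL (Proposition~\ref{prop:restrict}). On the other hand, rules that apply only to closed derivations remove the obstructions: with them, all axiomatic extensions of IMALL and of ILL are strongly complete (Theorem~\ref{thm:proofrules}).

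The idea behind completeness is that repetition can replace sharing. If a premiss is derived from the intended resources alone, it can be repeated any number of times at no cost. If it needs extra resources, repeating it accumulates them. We refute an unprovable sequent in an algebra in which large collections of resources entail everything, so that this accumulation does no harm.

Two ingredients are borrowed. Declaring all large sequents to hold is an idea of Grishin, used by Kowalski and Ono~\cite{KO} to build simple residuated lattices (see also~\cite[Ch.~11]{GJKO}); it is close to the finite phase models of Lafont~\cite{Laf} and of Okada and Terui~\cite{OT}. Passing between bases and phase models is due, for classical linear logic and context-sharing rules, to Piotrovskaya~\cite{Pio}; see Gu et al.~\cite{GPRR} for the intuitionistic clauses read as a nucleus. What we add is the condition on an algebra under which multiplicative rules suffice to represent it, together with the limitative results.

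The paper is organized as follows. Section~\ref{sec:imll} reviews the B-eS for IMLL, and Section~\ref{sec:imall} presents IMALL and its algebras. Section~\ref{sec:bes} proves soundness and completeness. Section~\ref{sec:ext} treats axiomatic extensions and Section~\ref{sec:bang} the exponential. Section~\ref{sec:conc} concludes. Proofs not given in the text are in the appendices.

\section{Base-extension Semantics for IMLL}\label{sec:imll}

In Section~\ref{sec:support}, we recall the definitions and results of~\cite{GGP} that we use. In Section~\ref{sec:revisit}, we show that two natural simplifications of the bases are not available.

Fix a countably infinite set $\At$ of atoms. We write $a,c,d,p,q,r$ for atoms, $P,Q,S,U,V$ for finite multisets of atoms, and $\Gamma,\Delta,\Sigma$ for finite multisets of formulas. The comma denotes multiset union.

\subsection{Support in a Base}\label{sec:support}

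\begin{definition}[Base]
An \emph{atomic rule} is an expression $(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p$ with $n\geq0$. A \emph{base} is a set of atomic rules.
\end{definition}

Premisses may be repeated, as they are in the simulation in~\cite{GGP} of the introduction of $\sigma\otimes\sigma$.

\begin{definition}[Derivability in a Base]
The relation $\der\B$ is the least one satisfying the following:
\begin{description}
\item[Ref] $p\der\B p$.
\item[App] If $\B$ contains $(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p$ and $S_i,P_i\der\B p_i$ for each $i$, then $S_1,\dots,S_n\der\B p$.
\end{description}
\end{definition}

\begin{definition}[Support]
Support is defined by Figure~\ref{fig:imll}. For empty $\Gamma$, the judgement $\Gamma\supp\B P\phi$ means $\supp\B P\phi$. We omit empty superscripts, and say that $\B$ \emph{supports} $\phi$ if $\supp\B{}\phi$. A sequent $\Gamma\seq\phi$ is \emph{valid}, written $\Gamma\Vdash\phi$, if $\Gamma\supp\B{}\phi$ for every $\B$.
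\end{definition}

The following facts are proved in~\cite{GGP}. The second is an induction on derivations, and the third follows from it and (Ref).
\begin{description}
\item[Mon] Derivability and support are preserved when the base is extended.
\item[Cut] If $U\der\B p$ and $p,V\der\B q$, then $U,V\der\B q$.
\item[AtComp] $P\supp\B S q$ iff $P,S\der\B q$.
\end{description}

\begin{theorem}[Gheorghiu, Gu, and Pym~\cite{GGP}]\label{thm:ggp}
A sequent built from atoms, $\otimes$, $\I$, and $\mto$ is valid iff it is provable in IMLL.
\end{theorem}

\subsection{Base-extension Semantics for IMLL, revisited}\label{sec:revisit}

The base that proves Theorem~\ref{thm:ggp} is infinite, and its rules discharge hypotheses. Both features are necessary. Call a base \emph{first-level} if every $P_i$ in each of its rules is empty.

\begin{proposition}\label{prop:restrict}
Neither of the following sequents is provable in IMLL:
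\begin{align}
(p\mto q)\mto r,\ \ p\mto((q\mto r)\mto r)\ &\seq\ r \label{eq:first}\\
p\mto(q\otimes q)\ &\seq\ q\otimes(p\mto q) \label{eq:fin}
\end{align}
If all bases, including extensions, are required to be first-level, then \eqref{eq:first} is valid. If they are required to be finite, then \eqref{eq:fin} is valid.
\end{proposition}

The proof is in Appendix~\ref{app:restrict}.

\section{Intuitionistic Multiplicative-Additive Linear Logic}\label{sec:imall}

\begin{definition}[Formula]
The formulas of IMALL are given by
\[
\phi,\psi::=p\in\At\mid\phi\otimes\psi\mid\I\mid\phi\mto\psi\mid\phi\with\psi\mid\top\mid\phi\oplus\psi\mid0 .
\]
We put $\phi^0:=\I$ and $\phi^{k+1}:=\phi^k\otimes\phi$.
\end{definition}

We write $\Gamma\vdash\phi$ if $\Gamma\seq\phi$ is provable by the rules of Figure~\ref{fig:calc}, which are equivalent to the usual natural deduction rules~\cite{Tro}. For a set $T$ of formulas, $\Cn(T)$ is the set of $\phi$ such that $\seq\,\phi$ is provable when the sequents $\seq\,\theta$ with $\theta\in T$ are added as axioms. A \emph{logic} is a set $L=\Cn(L)$ that is closed under substitution.

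\begin{figure}[t]
\hrule\vspace{2mm}
\[
\frac{}{\phi\seq\phi}\qquad
\frac{\Gamma\seq\phi\quad\Delta,\phi\seq\chi}{\Gamma,\Delta\seq\chi}\,\mathsf{cut}\qquad
\frac{\Delta\seq\chi}{\Delta,\I\seq\chi}\qquad
\frac{}{\seq\,\I}\qquad
\frac{}{\Delta,0\seq\chi}\qquad
\frac{}{\Gamma\seq\top}
\]
\[
\frac{\Delta,\phi,\psi\seq\chi}{\Delta,\phi\otimes\psi\seq\chi}\qquad
\frac{\Gamma\seq\phi\quad\Delta\seq\psi}{\Gamma,\Delta\seq\phi\otimes\psi}\qquad
\frac{\Gamma\seq\phi\quad\Delta,\psi\seq\chi}{\Gamma,\Delta,\phi\mto\psi\seq\chi}\qquad
\frac{\Gamma,\phi\seq\psi}{\Gamma\seq\phi\mto\psi}
\]
\[
\frac{\Delta,\phi_i\seq\chi}{\Delta,\phi_1\with\phi_2\seq\chi}\qquad
\frac{\Gamma\seq\phi\quad\Gamma\seq\psi}{\Gamma\seq\phi\with\psi}\qquad
\frac{\Delta,\phi\seq\chi\quad\Delta,\psi\seq\chi}{\Delta,\phi\oplus\psi\seq\chi}\qquad
\frac{\Gamma\seq\phi_i}{\Gamma\seq\phi_1\oplus\phi_2}
\]
\vspace{1mm}\hrule
\caption{The Sequent Calculus for IMALL}\label{fig:calc}
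\end{figure}

\begin{definition}[Algebra]
An \emph{algebra} is a lattice $(A,\wedge,\vee)$ with least element $0$ and greatest element $\top$, together with a commutative monoid $(A,\cdot,1)$ and an operation $\to$ such that $xy\le z$ iff $x\le y\to z$.
\end{definition}

A \emph{valuation} $v:\At\to A$ extends to formulas by reading $\otimes,\I,\mto,\with,\oplus$ as $\cdot,1,\to,\wedge,\vee$, and to multisets by taking products. A formula $\phi$ is \emph{true} under $v$ if $1\le v(\phi)$. An \emph{$L$-algebra} is one in which every member of $L$ is true under every valuation. We use three standard facts~\cite[Chs.~2--3]{GJKO}.
\begin{description}
\item[Alg] If $\Gamma\vdash\phi$, then $v(\Gamma)\le v(\phi)$. The set of formulas true under $v$ is closed under $\Cn$.
\item[Lind] For each $T$ there is an algebra $A_T$ (the Lindenbaum algebra) with a valuation under which every element is the value of a formula and the true formulas are exactly $\Cn(T)$. If $T$ includes a logic $L$, then $A_T$ is an $L$-algebra.
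\item[Ded] $\phi\in\Cn(T\cup\{\psi\})$ iff $(\psi\with\I)^m\mto\phi\in\Cn(T)$ for some $m$.
\end{description}

We also use the standard construction of \emph{phase algebras}~\cite{OT,GJKO}. Let $M$ be a commutative monoid with unit $e$, and let $\mathcal D$ be a family of subsets of $M$. For $G,H\subseteq M$, put
\[
G\to H:=\{m\mid mG\subseteq H\},\qquad \cl G:=\bigcap_{D\in\mathcal D}\bigl((G\to D)\to D\bigr).
\]
This is a closure operator, each $D\in\mathcal D$ is closed, and $\cl G\,\cl H\subseteq\cl{GH}$. If $H$ is closed, then $G\to H$ is closed and equals $\cl G\to H$. The closed sets form an algebra with meet $G\cap H$, join $\cl{G\cup H}$, product $\cl{GH}$, residual $G\to H$, unit $\cl{\{e\}}$, and bounds $\cl\emptyset$ and $M$. In this algebra, $1\le G$ iff $e\in G$.

The following notion governs all our results. Recall that an algebra is \emph{conic} if every element is comparable with $1$~\cite{HR}.

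\begin{definition}[Power-conic Algebra]
An algebra is \emph{power-conic} if, for every $x$, there is $k\ge0$ such that $x^k\le x\wedge1$.
\end{definition}

One may take $k=0$ if $1\le x$, and $k=1$ if $x\le1$. Any $k$ with $x^k=0$ will also do. Subalgebras of power-conic algebras are power-conic.

\begin{lemma}\label{lem:meet}
In a power-conic algebra, every upward-closed submonoid is closed under meets.
\end{lemma}
\begin{proof}
If $x^k\le x\wedge1$ and $y^l\le y\wedge1$, then $x^ky^l\le(x\wedge1)(y\wedge1)\le x\wedge y$.\eop
\end{proof}

\begin{example}\label{ex:Z}
Let $Z$ be the algebra of all subsets of the monoid $\{e,z\}$ in which $zz=z$. It satisfies contraction, $x\le x^2$. It is not power-conic: for $x=\{z\}$, we have $x\wedge1=\emptyset$, while every power of $x$ is non-empty.
\end{example}

\section{Base-extension Semantics for IMALL}\label{sec:bes}

We define support in Section~\ref{sec:addsupp}, prove soundness in Section~\ref{sec:sound}, and prove completeness in Section~\ref{sec:complete}.

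\subsection{Support in a Base}\label{sec:addsupp}

Bases and derivability are exactly as in Section~\ref{sec:support}. Support is defined by Figures~\ref{fig:imll} and~\ref{fig:add}. The additive clauses are the resource-sensitive forms of Sandqvist's clauses, as in Buzoku~\cite{Buz}. The definition is by induction on formulas, counting the constants as more complex than atoms, and (Mon) continues to hold.

\begin{figure}[t]
\hrule\vspace{1mm}
\[
\begin{array}{r@{\quad}l@{\quad}c@{\quad}l}
(\with) & \supp\B P\phi\with\psi & \text{iff} & \supp\B P\phi\text{ and }\supp\B P\psi\\[1mm]
(\top) & \supp\B P\top & & \text{always}\\[1mm]
(\oplus) & \supp\B P\phi\oplus\psi & \text{iff} & \text{for any }\X\supseteq\B,\ U,\ p,\\
&&&\text{if }\phi\supp\X U p\text{ and }\psi\supp\X U p,\text{ then }\supp\X{P,U}p\\[1mm]
(0) & \supp\B P 0 & \text{iff} & \supp\B{P,U}p\text{ for any }U\text{ and }p
\end{array}
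\]
\hrule
\caption{Support for the Additives}\label{fig:add}
\end{figure}

\subsection{Soundness}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash\phi$, then $\Gamma\Vdash\phi$. Moreover, the set of formulas supported by any base is closed under $\Cn$.
\end{theorem}

The reason is that the clauses describe a phase algebra. The following lemma is proved in Appendix~\ref{app:sound}.

\begin{lemma}\label{lem:phase}
Let $\B$ be a base. The pairs $(\X,U)$ with $\X\supseteq\B$ form a monoid under componentwise union, with unit $(\B,\emptyset)$. There is a phase algebra over it, with a valuation $v_\B$, such that
\[
\Gamma\supp\X U\phi\qquad\text{iff}\qquad(\X,U)\in v_\B(\Gamma)\to v_\B(\phi).
\]
\end{lemma}

\begin{proof}[Theorem~\ref{thm:sound}]
By Lemma~\ref{lem:phase}, $\Gamma\supp\B{}\phi$ iff $v_\B(\Gamma)\le v_\B(\phi)$. Both claims now follow from (Alg).\eop
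\end{proof}

\subsection{Completeness}\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
If $\Gamma\Vdash\phi$, then $\Gamma\vdash\phi$.
\end{theorem}

We first explain why the usual method fails. A multiplicative base can count the uses of an axiom.

\begin{lemma}\label{lem:count}
If $P\der{\B\cup\{\Rightarrow a\}}c$, then $\supp\B P a^k\mto c$ for some $k\ge0$. In particular, this conclusion holds whenever $\supp\B P(a\with\I)\mto c$.
\end{lemma}
\begin{proof}
Let $\X=\B\cup\{\Rightarrow a\}$. If $S\der\X q$, then $S,a,\dots,a\der\B q$ for some number of copies of $a$. This is an induction on the derivation: a use of $\Rightarrow a$ becomes an instance of (Ref), and (App) collects the copies from its premisses. So $a,\dots,a\supp\B P c$ by (AtComp), with $k$ copies, say. By Lemma~\ref{lem:phase}, this is equivalent to $\supp\B P a^k\mto c$.

For the second claim, $\X$ supports $a\with\I$. Hence $\supp\B P(a\with\I)\mto c$ gives $P\der\X c$.\eop
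\end{proof}

\begin{example}\label{ex:noflat}
Sandqvist's method needs a base in which $a\with\I$ is equivalent to an atom $c$, and whose derivations become proofs when $c$ is read as $a\with\I$. By Lemma~\ref{lem:count}, the first requirement gives $a,\dots,a\der\B c$. The second then gives $a^k\vdash a\with\I$, which fails in $Z$ for every $k$. So there is no such base.
\end{example}

We must therefore use bases that derive more than IMALL does, while arranging that the excess is irrelevant to the sequent at hand. Theorem~\ref{thm:complete} follows from two claims.
\begin{description}
\item[IMALL-Rep] Let $A$ be power-conic and let $v:\At\to A$ be surjective. There is a base $\N$ such that, for all $\Gamma$ and $\phi$, we have $\Gamma\supp\N{}\phi$ iff $v(\Gamma)\le v(\phi)$.
\item[IMALL-Nil] If $\Gamma\nvdash\phi$, then $v(\Gamma)\nleq v(\phi)$ for some valuation $v$ in a power-conic algebra.
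\end{description}

\begin{proof}[Theorem~\ref{thm:complete}]
Suppose $\Gamma\nvdash\phi$, and take $v$ from (IMALL-Nil). Pass to the countable subalgebra generated by the values of the atoms. Redefine $v$ on the infinitely many atoms absent from $\Gamma$ and $\phi$ so that it is surjective. For the base $\N$ given by (IMALL-Rep), $\Gamma\supp\N{}\phi$ fails.\eop
\end{proof}

It remains to prove the two claims.

\begin{proof}[IMALL-Rep]
For each $x\in A$, fix an atom $\hat x$ with $v(\hat x)=x$. Let $\N$ consist of all rules
\[
(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p\qquad\text{such that}\qquad\prod_{i=1}^n\bigl(v(P_i)\to v(p_i)\bigr)\le v(p).
\]
An extension $\X\supseteq\N$ may contain arbitrary further rules. We show that it is nonetheless controlled by the set $F_\X:=\{x\in A\mid\ \der\X\hat x\}$.

\smallskip\noindent\emph{Step 1: derivability.}
If $v(P)\le v(q)$ and $P=p_1,\dots,p_n$, then $\N$ contains $(\seq\,p_1,\dots,\seq\,p_n)\Rightarrow q$, so $P\der\X q$. By (Cut), it follows that $F_\X$ is an upward-closed submonoid of $A$. Moreover,
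\begin{equation}\label{eq:der}
U\der\X p\qquad\text{iff}\qquad v(U)\to v(p)\in F_\X .
\end{equation}
To see this, let $x=v(U)\to v(p)$. From left to right, apply the rule $(U\seq p)\Rightarrow\hat x$ of $\N$ with no further resources. From right to left, apply (Cut) to $\der\X\hat x$ and $\hat x,U\der\X p$.

In $\N$ itself, $U\der\N p$ implies $v(U)\le v(p)$, by induction on derivations. Indeed, in the case of (App), the hypotheses $v(S_i)v(P_i)\le v(p_i)$ give $v(S_i)\le v(P_i)\to v(p_i)$, and we multiply these inequalities. Hence $F_\N=\{x\mid1\le x\}$.

\smallskip\noindent\emph{Step 2: the order of an extension.}
By Lemma~\ref{lem:meet}, $F_\X$ is closed under meets. This is the only use of the hypothesis that $A$ is power-conic.

Write $x\le_\X y$ for $x\to y\in F_\X$. Since $F_\X$ is an upward-closed submonoid, $\le_\X$ is a preorder that includes $\le$ and is compatible with multiplication. It grows with $\X$, and $\le_\N$ is $\le$. The identities $xy\to w=x\to(y\to w)$, $x\to(y\wedge w)=(x\to y)\wedge(x\to w)$, and $u(x\vee y)\to w=(ux\to w)\wedge(uy\to w)$, together with closure under meets, give
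\begin{align}
xy\le_\X w\quad&\text{iff}\quad x\le_\X y\to w,\label{eq:res}\\
x\le_\X y\wedge w\quad&\text{iff}\quad x\le_\X y\text{ and }x\le_\X w,\label{eq:meet}\\
u(x\vee y)\le_\X w\quad&\text{iff}\quad ux\le_\X w\text{ and }uy\le_\X w.\label{eq:join}
\end{align}

\smallskip\noindent\emph{Step 3: support.}
We prove by induction on $\phi$ that, for all $\X\supseteq\N$ and all $U$,
\begin{equation}\label{eq:truth}
\supp\X U\phi\qquad\text{iff}\qquad v(U)\le_\X v(\phi).
\end{equation}
Note first that if \eqref{eq:truth} holds for $\chi$ and for the members of $\Gamma=\gamma_1,\dots,\gamma_n$, then
\begin{equation}\label{eq:truthinf}
\Gamma\supp\X U\chi\qquad\text{iff}\qquad v(U)v(\Gamma)\le_\X v(\chi).
\end{equation}
From left to right, apply (Inf) in $\X$ itself, supporting each $\gamma_i$ by a single atom of value $v(\gamma_i)$. From right to left, suppose that $\Y\supseteq\X$ and $\supp\Y{V_i}\gamma_i$ for each $i$. Then $v(V_i)\le_\Y v(\gamma_i)$, so $v(U,V_1,\dots,V_n)\le_\Y v(U)v(\Gamma)\le_\Y v(\chi)$.

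For atoms, \eqref{eq:truth} is \eqref{eq:der}. For $\mto$, it follows from \eqref{eq:truthinf} and \eqref{eq:res}. For $\with$, it follows from \eqref{eq:meet}, and for $\top$ it is trivial.

Finally, let $\phi$ be $\psi\otimes\chi$, $\I$, $\psi\oplus\chi$, or $0$, and put $w=v(\phi)$. In each case, the clause for $\supp\X U\phi$ is equivalent to the following:
\begin{equation}\label{eq:pos}
\text{for all }\Y\supseteq\X,\ V,\ p:\quad v(V)\,w\le_\Y v(p)\ \text{ implies }\ v(U)v(V)\le_\Y v(p).
\end{equation}
For $\otimes$ and $\I$ this is by \eqref{eq:truthinf}. For $\oplus$ it is by \eqref{eq:truthinf} and \eqref{eq:join}. For $0$ it is by (Mon), since the antecedent always holds. Now \eqref{eq:pos} gives $v(U)\le_\X w$ on taking $\Y=\X$, $V=\emptyset$, and $p=\hat w$. Conversely, $v(U)\le_\X w$ gives \eqref{eq:pos} by multiplication and transitivity.

This completes the induction. The claim is \eqref{eq:truthinf} with $\X=\N$ and $U=\emptyset$.\eop
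\end{proof}

\begin{proof}[IMALL-Nil]
The \emph{size} of a sequent is the number of occurrences of atoms, constants, and connectives in it. Let $n$ be the size of the unprovable sequent $\Gamma\seq\phi$. Call a sequent \emph{accepted} if it is provable or has size greater than $n$. Thus $\Gamma\seq\phi$ is not accepted.

The accepted sequents are closed under every rule of Figure~\ref{fig:calc} other than $\mathsf{cut}$. Indeed, in those rules each premiss is smaller than the conclusion. So either all the premisses are provable, or some premiss, and hence the conclusion, has size greater than $n$.

Take the phase algebra over the monoid of finite multisets of formulas, with $\mathcal D$ consisting of the sets
\[
D_\chi:=\{\Sigma\mid\Sigma\seq\chi\text{ is accepted}\},
\]
and put $v(p)=D_p$. By Okada's argument~\cite{Oka}, which we give in Appendix~\ref{app:complete}, $\chi\in v(\chi)\subseteq D_\chi$ for every formula $\chi$. Hence $\Gamma\in v(\Gamma)$ and $\Gamma\notin v(\phi)$.

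It remains to see that the algebra is power-conic. Let $G$ be closed. If $G$ contains the empty multiset, then $1\le G$. Otherwise, any union $\Sigma$ of $n$ members of $G$ contains at least $n$ formulas. Then every sequent $\Sigma,\Delta\seq\chi$ has size greater than $n$ and is accepted, so $\Sigma\in\cl\emptyset$. Therefore $G^n=0$ in the algebra.\eop
\end{proof}

\section{Base-extension Semantics for Extensions of IMALL}\label{sec:ext}

We now ask which logics have a B-eS over multiplicative bases. Let $\Val(T)$ be the set of formulas supported by every base that supports all members of $T$. By Theorem~\ref{thm:sound}, $\Cn(T)\subseteq\Val(T)$.

\begin{definition}[Completeness of a Logic]\label{def:complete}
A logic $L$ is \emph{complete} if $\Val(L)=L$. It is \emph{finitely strongly complete} if $\Val(L\cup T)=\Cn(L\cup T)$ for every finite $T$. It is \emph{strongly complete} if this equation holds for every $T$ from which infinitely many atoms are absent.
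\end{definition}

Thus $L$ is complete iff it is the set of formulas supported throughout \emph{some} class of bases, just as a modal logic is Kripke complete iff it is the logic of some class of frames.

Some proviso on atoms is unavoidable. If $T$ consists of all formulas $p_1\otimes\dots\otimes p_n\mto q$ with $n\geq0$, then $0\in\Val(T)$. But substituting $\I$ for every atom shows that $0\notin\Cn(L\cup T)$ unless $0\in L$.

Put $\varepsilon_k(\psi):=(\psi^k\mto(\psi\with\I))\with\I$. This formula is true under $v$ iff $v(\psi)^k\le v(\psi)\wedge1$, and $\kappa_n$ is $\varepsilon_0(p)\oplus\dots\oplus\varepsilon_n(p)$. A \emph{power-conic $L$-countermodel} to $(T,\phi)$ is a valuation in a power-conic $L$-algebra under which the members of $T$ are true and $\phi$ is not.

\begin{theorem}\label{thm:logics}
Let $L$ be a logic.
\begin{enumerate}
\item If $(\emptyset,\phi)$ has a power-conic $L$-countermodel for every $\phi\notin L$, then $L$ is complete.
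\item $L$ is finitely strongly complete iff $(T,\phi)$ has a power-conic $L$-countermodel whenever $T$ is finite and $\phi\notin\Cn(L\cup T)$.
\item $L$ is strongly complete iff $\kappa_n\in L$ for some $n$.
\item Suppose $p^m\mto p^n\in L$, where $1\le m<n$. Then $L$ is complete iff it is strongly complete iff $\kappa_{n-1}\in L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $(T,\phi)$ has a power-conic $L$-countermodel and that infinitely many atoms are absent from $T$. As in the proof of Theorem~\ref{thm:complete}, pass to a countable subalgebra and make the valuation surjective without changing it on the atoms of $T\cup\{\phi\}$. The base given by (IMALL-Rep) supports $L\cup T$ but not $\phi$, so $\phi\notin\Val(L\cup T)$. This proves (1) and the `if' half of (2).

\smallskip\noindent\emph{(2), only if.}
We first show that, for finite $T$ and any formula $\psi$,
\begin{equation}\label{eq:step}
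\phi\notin\Cn(L\cup T)\quad\text{implies}\quad\phi\notin\Cn(L\cup T\cup\{\varepsilon_k(\psi)\})\text{ for some }k.
\end{equation}
Take distinct atoms $a$ and $c$ not occurring in $T$, $\phi$, or $\psi$, and let
\[
T'=T\cup\{\psi\mto a,\ \ (a\with\I)\mto c,\ \ c\mto(\psi\with\I)\}.
\]
Substituting $\psi$ for $a$ and $\psi\with\I$ for $c$ turns the three new formulas into theorems, so $\phi\notin\Cn(L\cup T')$. By hypothesis, some base $\B$ supports $L\cup T'$ but not $\phi$. By Lemma~\ref{lem:count}, $\B$ supports $a^k\mto c$ for some $k$. By Theorem~\ref{thm:sound}, it then supports $\varepsilon_k(\psi)$, and so all of $\Cn(L\cup T\cup\{\varepsilon_k(\psi)\})$. This proves \eqref{eq:step}.

Now enumerate the formulas and apply \eqref{eq:step} to each in turn. The union $T_\omega$ of the resulting finite sets includes $T$ and contains some $\varepsilon_k(\psi)$ for every $\psi$. Since proofs are finite, $\phi\notin\Cn(L\cup T_\omega)$. By (Lind), $A_{L\cup T_\omega}$ provides the required countermodel.

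\smallskip\noindent\emph{(3), if.}
Let $\kappa_n\in L$ and $\phi\notin\Cn(L\cup T)$. Take $T'\supseteq L\cup T$ maximal with $\phi\notin\Cn(T')$, and let $v$ be the valuation in $A_{T'}$ given by (Lind). It suffices to show that $A_{T'}$ is power-conic.

Let $\psi$ be a formula and put $e_k=v(\varepsilon_k(\psi))$, so that $e_k\le1$. Suppose that $\varepsilon_k(\psi)\notin T'$ for each $k\le n$. By maximality and (Ded), there is $m\geq1$ with $e_k^m\le v(\phi)$ for each $k\le n$. Since $\kappa_n\in L$, we have $1\le e_0\vee\dots\vee e_n$. Multiplication distributes over joins, and a product of $m(n+1)$ of the $e_k$ contains some factor at least $m$ times. Hence
\[
1\le(e_0\vee\dots\vee e_n)^{m(n+1)}\le e_0^m\vee\dots\vee e_n^m\le v(\phi),
\]
a contradiction. So $v(\psi)^k\le v(\psi)\wedge1$ for some $k\le n$.

\smallskip\noindent\emph{(3), only if.}
Take distinct atoms $a,c,d$, and let
\[
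T=\{(a\with\I)\mto c\}\cup\{((a^k\mto c)\with\I)\mto d\mid k\ge0\}.
\]
By Lemma~\ref{lem:count}, a base that supports $T$ supports some $a^k\mto c$, and hence $d$. So $d\in\Cn(L\cup T)$ by strong completeness. A proof of this uses only the members of $T$ with $k\le n$, for some $n$. Substitute $p$ for $a$, $p\with\I$ for $c$, and $\kappa_n$ for $d$. These members become theorems of IMALL, so $\kappa_n\in L$.

\smallskip\noindent\emph{(4).}
By (3), it suffices to show that $\kappa_{n-1}\in L$ if $L$ is complete. Let $\X$ support $L$, and suppose $\supp\X U((a\with\I)\mto c)\with\I$. By Lemma~\ref{lem:count}, there is a least $k$ with $\supp\X U a^k\mto c$. If $k\ge n$, then $L$ contains $(a^k\mto c)\mto(a^{k-n+m}\mto c)$, which contradicts minimality. So $k<n$, and $\supp\X U(a^k\mto c)\with\I$. By (Mon) and soundness, it follows that $\Val(L)$ contains
\[
\bigl(((a\with\I)\mto c)\with\I\bigr)\mto\bigoplus_{k<n}\bigl((a^k\mto c)\with\I\bigr).
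\]
If $L$ is complete, this formula is in $L$. Substituting $p$ for $a$ and $p\with\I$ for $c$ makes its antecedent a theorem and its consequent $\kappa_{n-1}$.\eop
\end{proof}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item Every logic containing the weakening axiom $p\mto\I$ is strongly complete, and so is every logic determined by a class of linearly ordered algebras. This includes all intermediate logics and \L ukasiewicz logic.
\item IMALL is complete but not finitely strongly complete.
\item IMALL extended by the contraction axiom $p\mto p\otimes p$ is not complete.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) These logics are determined by conic algebras, in which $\kappa_1$ holds.

(2) Completeness is Theorem~\ref{thm:complete}. Let $\theta:=(a\mto c)\mto c$, and note that
\begin{equation}\label{eq:theta}
\theta,\ a^{k+1}\mto c\ \vdash\ a^k\mto c\qquad\text{for every }k\ge0.
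\end{equation}
Let $T=\{\theta,(a\with\I)\mto c\}$. By Lemma~\ref{lem:count} and \eqref{eq:theta}, $c\in\Val(T)$. In $Z$, take $v(a)=\{z\}$ and $v(c)=\emptyset$. Both members of $T$ have value $\top$, and $c$ is not true. So $c\notin\Cn(T)$.

(3) The algebra $Z$ satisfies contraction and refutes $\kappa_1$ at $v(p)=\{z\}$. Apply Theorem~\ref{thm:logics}(4).\eop
\end{proof}

\section{Base-extension Semantics for ILL}\label{sec:bang}

ILL adds to IMALL the formulas $\bang\phi$ and the following rules, where every member of $\bang\Gamma$ begins with $\bang$:
\[
\frac{\Delta,\phi\seq\chi}{\Delta,\bang\phi\seq\chi}\qquad
\frac{\Delta\seq\chi}{\Delta,\bang\phi\seq\chi}\qquad
\frac{\Delta,\bang\phi,\bang\phi\seq\chi}{\Delta,\bang\phi\seq\chi}\qquad
\frac{\bang\Gamma\seq\phi}{\bang\Gamma\seq\bang\phi}
\]
An \emph{ILL-algebra} is an algebra with a monotone operation $\bang$ such that
\[
\bang x\le x\wedge1,\qquad\bang x\le\bang x\cdot\bang x,\qquad\bang x\le\bang\bang x,\qquad1\le\bang1,\qquad\bang x\cdot\bang y\le\bang(xy).
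\]
We define $\Cn$ and logics over ILL as before. The facts (Alg) and (Lind) hold for ILL and these algebras (cf.~\cite{Tro}).

\subsection{Incompleteness over Multiplicative Bases}

One would like to extend Theorem~\ref{thm:complete} to ILL. This is impossible, and not for want of the right clause. As above, let $\theta:=(a\mto c)\mto c$.

\begin{theorem}\label{thm:nogo}
Extend support over multiplicative bases to the formulas of ILL in any way that leaves it unchanged on $\bang$-free formulas and retains the clauses $(\,,\,)$ and \textup{(Inf)}. If every sequent provable in ILL is valid, then so is the unprovable sequent
\[
\bang\theta,\ (a\with\I)\mto c\ \seq\ c .
\]
Suppose, in addition, that $(\mto)$ is retained for all formulas and that every base supporting $a$ supports $\bang a$. Then the unprovable, additive-free sequent $\bang\theta,\ \bang a\mto c\seq c$ is also valid.
\end{theorem}
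\begin{proof}
Suppose $\supp\X P\bang\theta$ and $\supp\X Q(a\with\I)\mto c$. The second formula is $\bang$-free, so Lemma~\ref{lem:count} gives $\supp\X Q a^k\mto c$ for some $k$. By $k$ uses of \eqref{eq:theta}, the sequent $\bang\theta,a^k\mto c\seq c$ is provable in ILL, and hence valid. Therefore $\supp\X{P,Q}c$, as required.

For the second sequent, suppose instead that $\supp\X Q\bang a\mto c$. The base $\X\cup\{\Rightarrow a\}$ supports $\bang a$, so $Q\der{\X\cup\{\Rightarrow a\}}c$. Lemma~\ref{lem:count} applies, and we conclude as before.

Finally, $Z$ is an ILL-algebra with $\bang x=x\wedge1$. Take $v(a)=\{z\}$ and $v(c)=\emptyset$. Then $v(\bang\theta)=1$, and both $(a\with\I)\mto c$ and $\bang a\mto c$ have value $\top$. So both sequents fail in $Z$.\eop
\end{proof}

\subsection{Completeness with Rules of Proof}

All the obstructions of Sections~\ref{sec:ext} and~\ref{sec:bang} come from Lemma~\ref{lem:count}. That lemma fails if a rule can insist that its premiss uses no resources, and we now show that such rules are enough. A \emph{rule of proof} is an expression $p/q$, applied as follows:
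\begin{description}
\item[Prf] If $p/q\in\B$ and $\der\B p$, then $\der\B q$.
\end{description}

To interpret $\bang$, we also need resources that can be copied and discarded. Adjoin a countably infinite set $\Res$ of \emph{reserved} atoms. They may occur in rules, in resources, and as the quantified atom $p$ in the clauses, but not in the formulas of the logic. An \emph{extended base} is a set of atomic rules and rules of proof that contains, for each $s\in\Res$ and each atom $q$, the rules
\[
(\seq\,s,\ \seq\,q)\Rightarrow q\qquad\text{and}\qquad(\seq\,s,\ (s,s\seq q))\Rightarrow q .
\]
Support over extended bases is given by Figures~\ref{fig:imll} and~\ref{fig:add} and by the following clause, which is modelled on those of Buzoku~\cite{Buz} and Piotrovskaya~\cite{Pio}:
\[
\begin{array}{r@{\quad}l@{\quad}c@{\quad}l}
(\bang)&\supp\B P\bang\phi&\text{iff}&\text{for any }\X\supseteq\B,\ U,\ p,\text{ we have }\supp\X{P,U}p\text{ provided that}\\[1mm]
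&&&\supp\Y S\phi\text{ implies }\supp\Y{S,U}p\text{ for all }\Y\supseteq\X\text{ and reserved }S.
\end{array}
\]
Here $S$ is reserved if all its members are in $\Res$.

\begin{theorem}\label{thm:proofrules}
Over extended bases, IMALL and ILL are sound, and every logic over IMALL or over ILL is strongly complete.
\end{theorem}

The proof, in Appendix~\ref{app:bang}, repeats that of (IMALL-Rep). A rule of proof now closes each $F_\X$ under meets, so the algebra need not be power-conic.

\section{Conclusion}\label{sec:conc}

The bases of Gheorghiu, Gu, and Pym sustain more than the logic for which they were designed. Without any change, they give a sound and complete semantics for IMALL, and they represent every countable power-conic algebra. Their limits have a single source: a multiplicative base can count the uses of an axiom. This excludes the exponential, and it confines strong completeness to the logics that prove some $\kappa_n$. Rules of proof remove both limits.

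Two questions remain. First, our criteria are exact for strong and finite strong completeness, and for plain completeness in the presence of an axiom $p^m\mto p^n$ with $1\le m<n$. For plain completeness in general, we have only the sufficient condition of Theorem~\ref{thm:logics}(1), and we do not know whether it is necessary. Second, the bases for an extension $L$ are specified as those that support $L$. It would be useful to know when this class can be described by closure under atomic rule schemes, in the spirit of~\cite{BCP}.

\appendix

\section{Omitted proofs from Section~\ref{sec:revisit}}\label{app:restrict}

\begin{proof}[Proposition~\ref{prop:restrict}]
Sequent \eqref{eq:first} fails in the Heyting chain $0<m<1$ when $p$ and $r$ have value $m$ and $q$ has value $0$. Sequent \eqref{eq:fin} fails in the two-element Boolean algebra when $p$ and $q$ have value $0$. So neither is provable. The facts (Mon), (Cut), and (AtComp) hold for both restricted classes of bases, with the same proofs.

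\smallskip\noindent\emph{First-level bases.}
Suppose that $\supp\B P(p\mto q)\mto r$ and $\supp\B U p\mto((q\mto r)\mto r)$, where $U=u_1,\dots,u_n$. Let $\X$ extend $\B$ by the rule
\[
\rho:\quad(\seq\,u_1,\dots,\seq\,u_n,\seq\,p)\Rightarrow q .
\]
Then $U,p\der\X q$, so $\supp\X U p\mto q$, and therefore $P,U\der\X r$. It suffices to show that $S\der\X r$ implies $S\der\B r$ for every $S$.

A first-level derivation is a tree whose open assumptions form $S$. We use induction on the number of uses of $\rho$ in it. If there is one, choose a topmost one. It gives a partition $S=S_1,\dots,S_n,S',S''$ such that $S_i\der\B u_i$ for each $i$ and $S'\der\B p$, and such that $S'',q\der\X r$ with fewer uses of $\rho$. By the induction hypothesis, $S'',q\der\B r$, so $\supp\B{S''}q\mto r$. The assumption on $U$ now gives $U,S',S''\der\B r$. By (Cut), $S\der\B r$.

\smallskip\noindent\emph{Finite bases.}
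Suppose $\supp\B P p\mto(q\otimes q)$, so that $\supp\B{P,p}q\otimes q$. Choose an atom $r\neq p,q$ that occurs in neither $\B$ nor $P$, and let $\X$ extend $\B$ by $(\seq\,q,\seq\,q)\Rightarrow r$. Then $q,q\supp\X{}r$, so $P,p\der\X r$ by $(\otimes)$.

This derivation must end with the new rule. It cannot use that rule earlier, because $r$ occurs in no premiss of a rule of $\X$. Hence $P=P_1,P_2$ with $P_1\der\B q$ and $P_2,p\der\B q$. So $\supp\B P q,(p\mto q)$, and $\supp\B P q\otimes(p\mto q)$ follows by $(\otimes)$, (Inf), and (Mon).\eop
\end{proof}

\section{Proof of Soundness}\label{app:sound}

\begin{proof}[Lemma~\ref{lem:phase}]
Let $M$ be the monoid of pairs, and put $\|\phi\|=\{(\X,U)\in M\mid\ \supp\X U\phi\}$. Take $\mathcal D=\{\|p\|\mid p\in\At\}$ and $v_\B(p)=\|p\|$.

Call $G\subseteq M$ \emph{persistent} if it is closed under enlarging the first coordinate. By (Mon), each $\|\phi\|$ is persistent, and so is $G\to\|\phi\|$ for any $G$. If $G$ is persistent, then
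\[
(\X,U)\in G\to H\quad\text{iff}\quad(\Y,(U,V))\in H\text{ for all }(\Y,V)\in G\text{ with }\Y\supseteq\X .
\]
By persistence and $(\,,\,)$, we have $\supp\X U\gamma_1,\dots,\gamma_n$ iff $(\X,U)$ lies in the set product $\|\gamma_1\|\cdots\|\gamma_n\|$. So (Inf) says that
\begin{equation}\label{eq:infphase}
\gamma_1,\dots,\gamma_n\supp\X U\phi\quad\text{iff}\quad(\X,U)\in\|\gamma_1\|\cdots\|\gamma_n\|\to\|\phi\| .
\end{equation}
Likewise, for any $G$, we have $(\X,U)\in\cl G$ iff
\[
\text{for all }\Y\supseteq\X,\ V,\ p:\quad(\Y,V)\in G\to\|p\|\ \text{ implies }\ \supp\Y{U,V}p .
\]
Comparing these with the clauses, and writing $e=(\B,\emptyset)$, we obtain
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\|\phi\otimes\psi\|=\cl{\|\phi\|\,\|\psi\|}, & \|\I\|=\cl{\{e\}}, & \|\phi\mto\psi\|=\|\phi\|\to\|\psi\|,\\[1mm]
\|\phi\oplus\psi\|=\cl{\|\phi\|\cup\|\psi\|}, & \|0\|=\cl\emptyset, & \|\phi\with\psi\|=\|\phi\|\cap\|\psi\|,
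\end{array}
\]
and $\|\top\|=M$. By induction, $\|\phi\|=v_\B(\phi)$ for every $\phi$. Since $\|\phi\|$ is closed, the set product in \eqref{eq:infphase} may be replaced by its closure, which is $v_\B(\Gamma)$.\eop
\end{proof}

\section{Proof of Completeness}\label{app:complete}

We supply the step omitted from the proof of (IMALL-Nil), keeping its notation. A formula is identified with the multiset containing just that formula.

\begin{lemma}
For every formula $\chi$, we have $\chi\in v(\chi)\subseteq D_\chi$.
\end{lemma}
\begin{proof}
A closed set $G$ is an intersection of sets of the form $\{\Sigma\mid\Sigma,\Delta\seq\xi\text{ is accepted}\}$. The accepted sequents are closed under the left rules, so the following hold:
\begin{itemize}
\item[--] If the multiset $\phi,\psi$ is in $G$, then $\phi\otimes\psi\in G$. If $\emptyset\in G$, then $\I\in G$.
\item[--] If $\phi\in G$ or $\psi\in G$, then $\phi\with\psi\in G$.
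\item[--] If $\phi\in G$ and $\psi\in G$, then $\phi\oplus\psi\in G$. Also, $0\in G$.
\item[--] If $\Sigma\in D_\phi$ and $\psi\in G$, then the multiset $\Sigma,\phi\mto\psi$ is in $G$.
\end{itemize}
We now use induction on $\chi$. For an atom, $p\seq p$ is accepted.

For the membership $\chi\in v(\chi)$, the cases $\otimes$, $\I$, $\oplus$, and $0$ follow from the list with $G=v(\chi)$, and the case $\top$ is trivial. For $\phi\with\psi$, apply the list to $v(\phi)$ and to $v(\psi)$. For $\phi\mto\psi$, any $\Sigma\in v(\phi)$ lies in $D_\phi$, and $\psi\in v(\psi)$. So $\Sigma,\phi\mto\psi$ is in $v(\psi)$, as required.

For the inclusion $v(\chi)\subseteq D_\chi$, the right rules and the induction hypothesis give
\[
v(\phi)v(\psi)\subseteq D_{\phi\otimes\psi},\qquad\emptyset\in D_\I,\qquad v(\phi)\cup v(\psi)\subseteq D_{\phi\oplus\psi},\qquad v(\phi)\cap v(\psi)\subseteq D_{\phi\with\psi},
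\]
where the first product is the set product. Every multiset is in $D_\top$. Since each $D_\chi$ is closed, this settles all cases, including $0$, except for $\mto$. If $\Sigma\in v(\phi\mto\psi)$, then $\Sigma,\phi$ is in $v(\psi)\subseteq D_\psi$, because $\phi\in v(\phi)$. So $\Sigma\in D_{\phi\mto\psi}$ by the right rule.\eop
\end{proof}

\section{Omitted proofs from Section~\ref{sec:bang}}\label{app:bang}

\begin{proof}[Theorem~\ref{thm:proofrules}]
The facts (Mon), (Cut), and (AtComp) hold for extended bases. In the induction for (Cut), the case (Prf) does not arise, since its conclusion has no assumptions.

\smallskip\noindent\emph{Soundness.}
The proof of Lemma~\ref{lem:phase} applies unchanged to the connectives of IMALL. Let $J$ be the submonoid of pairs $(\X,S)$ with $S$ reserved. The clause $(\bang)$ says that $\|\bang\phi\|=\cl{\|\phi\|\cap J}$. The rules for reserved atoms give $j\in\cl{\{e\}}$ and $j\in\cl{\{jj\}}$ for every $j\in J$.

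Put $\bang G=\cl{G\cap J}$ for closed $G$. This operation is monotone, and the two memberships just noted give $\bang G\le G\wedge1$ and $\bang G\le\bang G\cdot\bang G$. The other three laws follow from $G\cap J\subseteq\bang G\cap J$, from $e\in J$, and from $(G\cap J)(H\cap J)\subseteq GH\cap J$. So the phase algebra is an ILL-algebra, and soundness follows from (Alg).

\smallskip\noindent\emph{Strong completeness over ILL.}
Let $\phi\notin\Cn(L\cup T)$, where infinitely many atoms of $\At$ are absent from $T$. Take $A=A_{L\cup T}$ with its valuation. Keeping the values of the atoms of $T\cup\{\phi\}$, arrange that $v$ maps $\At$ onto $A$ and maps $\Res$ onto $\{\bang x\mid x\in A\}$.

Let $\N$ be as in (IMALL-Rep), together with the rules of proof $\hat x/\hat y$ for all $x\in A$ and $y=\bang x$. It is an extended base, since $\bang x\le1$ and $\bang x\le\bang x\cdot\bang x$. Step~1 is unchanged, the new case (Prf) holding because $1\le x$ implies $1\le\bang x$. Each $F_\X$ is now closed under $\bang$. It is therefore closed under meets, because $\bang x\cdot\bang y\le x\wedge y$. So Step~2 is unchanged too.

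In Step~3, there is one new case, $\bang\psi$. Put $x=v(\psi)$. By the induction hypothesis, the proviso in $(\bang)$, for an extension $\Y$, resources $V$, and an atom $p$, reads as follows:
\[
\text{for all }\Y'\supseteq\Y\text{ and reserved }S:\quad v(S)\le_{\Y'}x\ \text{ implies }\ v(S)v(V)\le_{\Y'}v(p).
\]
We claim that this is equivalent to $v(V)\cdot\bang x\le_\Y v(p)$. In one direction, take $\Y'=\Y$ and let $S$ be a reserved atom of value $\bang x$.

In the other, let $S$ be reserved and put $s=v(S)$. Then $s\le\bang s$, since $s$ is a product of elements of the form $\bang y$. If $s\le_{\Y'}x$, then $\bang(s\to x)\in F_{\Y'}$. Moreover,
\[
\bang(s\to x)\cdot s\ \le\ \bang(s\to x)\cdot\bang s\ \le\ \bang x .
\]
So $s\le_{\Y'}\bang x$, and hence $s\,v(V)\le_{\Y'}v(p)$. This proves the claim.

Thus the clause for $\bang\psi$ has the form \eqref{eq:pos} with $w=\bang x$, and \eqref{eq:truth} follows as before. Therefore $\N$ supports exactly the formulas true under $v$. These include $L\cup T$ and exclude $\phi$.

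\smallskip\noindent\emph{Strong completeness over IMALL.}
Argue in the same way, giving every reserved atom the value $1$ and using the rules of proof $\hat x/\hat y$ with $y=x\wedge1$. These preserve $F_\N=\{x\mid1\le x\}$. They close each $F_\X$ under meets, because $(x\wedge1)(y\wedge1)\le x\wedge y$. There is no new case in Step~3.\eop
\end{proof}

\end{document}
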